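\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\kk{\Bbbk}
\def\gg{\mathfrak{g}}\def\mm{\mathfrak{m}}\def\KK{\mathfrak{k}}
\def\FF{\mathcal{F}}\def\LL{\mathcal{L}}\def\cA{\mathcal{A}}
\def\OO{\mathcal{O}}\def\PP{\mathcal{P}}\def\NN{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\im}{im}
\addtocounter{section}{-1}

\begin{document}

\title[Algebraic groups over noncommutative rings]{Algebraic groups over noncommutative rings and their $K_1$-functors}
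\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend every affine group scheme $G$ to a group-valued functor on all associative algebras. Its points over $\FF$ are the invertible linear maps $\OO(G)\to\FF$ whose cumulants are small with respect to Kapranov's commutator filtration. For every semisimple Lie algebra and every absolutely simple module, we describe the noncommutative current group of Berenstein and Retakh in these terms and prove their conjecture about it. For split Lie algebras without $sl_2$ factors we then compute the generalized $K_1$-functor of an arbitrary algebra in terms of classical $K$-groups. The answer involves $K_2$ modulo the Dynkin index. For instance, $E_8$ over the group algebra of a free group of rank two gives rise to a cyclic group of order $60$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we construct the group of points of an arbitrary affine group scheme over a noncommutative ring, and we compute the associated $K_1$-functors in the semisimple case.

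The basic difficulty is the following. Points of $G$ over a commutative algebra $\FF$ are homomorphisms $\OO(G)\to\FF$, and they are multiplied by convolution. When $\FF$ is noncommutative, a convolution of homomorphisms is usually not a homomorphism. Accordingly, the theory over noncommutative rings has mostly concerned linear and unitary groups, while $K_1$-functors of general reductive groups have been studied over commutative rings (see \cite{V}, \cite{PS}, \cite{St}).

A.~Berenstein and V.~Retakh \cite{BR} proposed to begin with the Lie algebra. Let $\gg\subset A=\End(V)$, $n=\dim V$, and let $\LL=(\gg,A)(\FF)$ be the Lie subalgebra of $M_n(\FF)$ generated by $\FF\otimes\gg$. For semisimple $\gg$ they expressed $\LL$ through the commutator filtration $\FF=I_0\supset I_1\supset\cdots$ of M.~Kapranov \cite{K}. They defined the \emph{$\NN$-current group} $G_V(\FF)=G_{\gg,A}(\FF)$ as the normalizer of $\LL$ in $GL_n(\FF)$. They found its diagonal elements for $sl_2$ and for the classical algebras, stated a conjecture about the whole group, and introduced a generalized $K_1$-functor. Its computation, and the theory of reductive groups over noncommutative rings, were left for the future. We are not aware of later work on these problems.

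Our starting point is to replace multiplicativity of $\phi:\OO(G)\to\FF$ by a sequence of congruences
\begin{equation}\label{eq:intro1}
\phi(ab)-\phi(a)\phi(b)\in I_1,\quad\ldots,\quad \kappa(a_1,\ldots,a_r;b)\in I_r,\quad\ldots,
\end{equation}
where the $\kappa$ are ordered cumulants of $\phi$. Our first main result (Theorem \ref{th:group}) says that the invertible unital maps satisfying \eqref{eq:intro1} form a group $G\langle\FF\rangle$, over any base ring. This group equals $G(\FF)$ for commutative $\FF$ and acts in every representation of $G$. For smooth $G$ we determine its structure modulo each $I_j$.

The second result (Theorem \ref{th:current}) describes the $\NN$-current groups. Let $\gg$ be semisimple, let $V$ be absolutely simple, and let $N$ be the normalizer of $\gg$ in $GL(V)$. Then for large $m$ the group $G_V(\FF)$ is the preimage in $GL_n(\FF)$ of the image of $N\langle\FF/I_m\rangle$, and
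\begin{equation}\label{eq:intro2}
g\in G_V(\FF)\iff g\,\gg\,g^{-1}\subset\LL .
\end{equation}
For $\gg=sl_2$ this is the conjecture which ends \cite{BR}. Its diagonal case is the content of \cite[Theorem 5.12]{BR}.

The third result (Theorem \ref{th:K1}) computes the generalized $K_1$-functor $K_1^V(\FF)=G_V(\FF)/E_V(\FF)$, where $E_V(\FF)$ is generated by the root elements. Let $\gg$ be split without $sl_2$ factors, $n\ge4$, and $R=\FF/I_1$. For \emph{every} algebra $\FF$ we obtain an exact sequence
\begin{equation}\label{eq:intro3}
\begin{gathered}
1\to \frac{K_2(n,R)}{\im K_2(n,\FF)\cdot K_2^V(R)}\to K_1^V(\FF)\\
\to K_1(n,\FF)\times_{K_1(n,R)}K_1^V(R)\to1 .
\end{gathered}
\end{equation}
It is a sequence of pointed sets, and of groups whenever $E_n(\FF)$ is normal in $GL_n(\FF)$. The subgroup $K_2^V(R)$ comes from the Steinberg group of $\gg$, whose symbols are multiplied by the Dynkin index $d_V$. Thus all other terms belong to the $K$-theory of $GL_n$ or of commutative rings. In particular, for a free algebra we get $G_V(\FF)=G_V(\kk)E_V(\FF)$, while for the group algebra of a free group of rank $r$ the left term of \eqref{eq:intro3} is $(\ZZ/d_V)^{\binom r2}$ (see Corollary \ref{cor:examples} for the bounds on $n$). We also compute $K_1$ of the group $G\langle\FF\rangle$ itself when $I_m=0$ for some $m$ (Theorem \ref{th:universal}). There all invariant polynomials of $\gg$ contribute.

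Several ideas below have predecessors. For commutative targets, bounds on cumulants like \eqref{eq:intro1} are known as the approximate factorization property \cite{Sn}. For tori, Theorem \ref{th:group} is an analogue of the Lazard--Leibman theorem that polynomial maps form a group \cite{L}. The proof of Proposition \ref{pr:steinberg} uses elements of Dennis--Stein type, in the spirit of the computation of $K_2$ of dual numbers \cite{vdK0}. For symplectic groups over commutative rings, a statement related to Theorem \ref{th:intersection} occurs in the study of overgroups \cite{VP}.

Here is the plan of the paper.

$\bullet$ Section \ref{s:cumulants} develops the calculus of cumulants.

$\bullet$ Section \ref{s:groups} constructs the groups $G\langle\FF\rangle$.

$\bullet$ Section \ref{s:current} describes $\NN$-current groups and proves \eqref{eq:intro2}.

$\bullet$ Section \ref{s:elementary} compares $E_V(\FF)$ with the relative elementary subgroups of $GL_n(\FF)$. This is the main step toward \eqref{eq:intro3}.

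$\bullet$ Section \ref{s:K1} contains the computations of $K_1$-functors.

All algebras are associative and unital over $\kk$. Up to Theorem \ref{th:group}, $\kk$ is any commutative ring; afterwards it is a field of characteristic zero. We always write $R=\FF/I_1$, and a bar denotes reduction modulo $I_1$.

\section{Commutator expansions and cumulants}\label{s:cumulants}

Let $I_j=I_j(\FF)$ be the ideal generated by the products of iterated commutators which involve $j$ brackets in total. The Leibniz and Jacobi identities give \cite[Proposition 1.1.2]{K}
\begin{equation}\label{eq:filtration}
I_iI_j\subset I_{i+j},\qquad [I_i,I_j]\subset I_{i+j+1}.
\end{equation}
Thus $\gr_j=I_j/I_{j+1}$ is a central $R$-bimodule. Homomorphisms preserve the filtration, and surjections are surjective on each $I_j$. The algebra $\FF$ is \emph{NC-nilpotent} if $I_m=0$ for some $m$. In this case $I_1$ is nilpotent.

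Let $C$ be a commutative algebra and $\phi:C\to\FF$ a linear map with $\phi(1)=1$. Adjoin central variables $\epsilon_1,\epsilon_2,\ldots$ with $\epsilon_i^2=0$, and extend $\phi$ linearly over them. For $a_1,\ldots,a_r,b\in C$ put
$$u=\prod_{i=1}^r(1+\epsilon_ia_i),\qquad \phi_u(b)=\phi(u)^{-1}\phi(ub).$$
The \emph{cumulant} $\kappa(a_1,\ldots,a_r;b)$ is the coefficient of $\epsilon_1\cdots\epsilon_r$ in $\phi_u(b)$. It is multilinear, and symmetric in the $a_i$. For example, $\kappa(\,;b)=\phi(b)$ and $\kappa(a;b)=\phi(ab)-\phi(a)\phi(b)$.

\begin{definition}
The map $\phi$ is \emph{admissible} if $\kappa(a_1,\ldots,a_r;b)\in I_r$ for all $r$ and all $a_i,b\in C$.
\end{definition}

Homomorphisms are admissible, and the converse holds if $\FF$ is commutative. Admissibility is preserved by composition with homomorphisms on either side.

Write $\epsilon_T=\prod_{i\in T}\epsilon_i$ for a finite set $T$, and put
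$$\PP=\bigoplus_T I_{|T|}\,\epsilon_T,\qquad \PP'=\bigoplus_T I_{|T|+1}\,\epsilon_T .$$
Then $\PP$ is a ring, $\PP'$ is an ideal in it, $[\PP,\PP]\subset\PP'$, and $\epsilon_i\PP'\subset\PP$. Admissibility means that $\phi_u(C)\subset\PP$ for all $u$. If $v=u(1+\epsilon a)$, where $\epsilon$ is a variable not occurring in $u$, then
\begin{align}
\phi(v)&=\phi(u)\bigl(1+\epsilon\,\phi_u(a)\bigr),\label{eq:rec1}\\
\phi_v(b)&=\phi_u(b)+\epsilon\bigl(\phi_u(ab)-\phi_u(a)\phi_u(b)\bigr).\label{eq:rec2}
\end{align}

\begin{lemma}\label{le:generators}
Suppose that $Z$ generates the algebra $C$ and that $\kappa(a_1,\ldots,a_r;b)\in I_r$ for all $r$ and all $a_i,b\in Z$. Then $\phi$ is admissible.
\end{lemma}

\begin{proof}
Call $u$ good if $\phi_u(C)\subset\PP$. First consider those $u$ for which all $a_i\in Z$. For them $\phi_u(b)\in\PP$ when $b\in Z\cup\{1\}$. If a monomial $b$ has this property for all such $u$, then \eqref{eq:rec2} gives $\phi_u(ab)\in\phi_u(a)\phi_u(b)+\PP'\subset\PP$ for $a\in Z$. Hence all such $u$ are good.

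Assume that $u$ is good whenever at most $s$ of the $a_i$ lie outside $Z$, and fix such a $u$. For $a\in Z$ the product $u(1+\epsilon a)$ is good, so \eqref{eq:rec2} gives
$$\phi_u(ab)\equiv\phi_u(a)\phi_u(b)\mod\PP'$$
for all $b\in C$. As $Z$ generates $C$, this congruence holds for all $a\in C$. By \eqref{eq:rec2} again, $u(1+\epsilon a)$ is good for all $a\in C$. The order of the factors of $u$ is immaterial, so this completes the induction on $s$.
\end{proof}

\begin{lemma}\label{le:tensor}
If $\phi:C\to\FF$ and $\psi:D\to\FF$ are admissible, then so is the map $\chi:C\otimes D\to\FF$ given by $\chi(c\otimes d)=\phi(c)\psi(d)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{le:generators} to $Z=(C\otimes1)\cup(1\otimes D)$. Then $u=v\otimes w$, and
$$\chi_u(1\otimes d)=\psi_w(d),\qquad \chi_u(c\otimes1)=\psi(w)^{-1}\phi_v(c)\psi(w).$$
By \eqref{eq:rec1}, $\psi(w)$ is a product of factors $1+\epsilon_iY$ with $Y\in\PP$. Conjugation by such a factor or its inverse sends $X\in\PP$ to $X\pm\epsilon_i[Y,X]\in\PP$. Hence both expressions lie in $\PP$.
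\end{proof}

\begin{proposition}\label{pr:smooth}
Let $C$ be smooth over $\kk$, let $\FF$ be NC-nilpotent, and let $J\subset\FF$ be a nilpotent ideal. Then every admissible map $\phi':C\to\FF/J$ lifts to an admissible map $C\to\FF$.
\end{proposition}

\begin{proof}
First let $C=\kk[z_1,\ldots,z_d]$. We define the lift $\phi$ on monomials by induction on the degree. The cumulant $\kappa(z_{i_1},\ldots,z_{i_r};z_{i_{r+1}})$ is the sum of $\phi(z_{i_1}\cdots z_{i_{r+1}})$ and an expression in the values of $\phi$ in lower degrees. For $i_1\le\cdots\le i_{r+1}$, choose this new value so that the cumulant is an element of $I_r$ lifting the corresponding cumulant of $\phi'$. Then $\phi$ lifts $\phi'$.

By \eqref{eq:rec2}, interchanging $a_r$ and $b$ changes $\kappa(a_1,\ldots,a_r;b)$ by the top coefficient of $\pm[\phi_u(a_r),\phi_u(b)]$, where $u$ is formed from $a_1,\ldots,a_{r-1}$. When all arguments are variables, this coefficient lies in $I_r$ by induction on $r$. So the required inclusion holds for every order of the indices, and $\phi$ is admissible by Lemma \ref{le:generators}.

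In general write $C=P/\mathfrak p$ with $P$ a polynomial algebra. Let $\phi:P\to\FF$ be an admissible lift of $P\to C\to\FF/J$, so that $\phi(\mathfrak p)\subset J$. Let $a_1,\ldots,a_s\in\mathfrak p$. By \eqref{eq:rec1}, $\phi(a_1\cdots a_s)$ is a sum, over set partitions of $\{1,\ldots,s\}$, of products of cumulants, one for each block. A block of size $1$ contributes an element of $J$. A block of size $t\ge2$ contributes an element of $I_{t-1}$, and $t-1\ge t/2$. If $J^e=I_m=0$, it follows that $\phi(\mathfrak p^s)=0$ for $s=e+2m$. By smoothness, $P/\mathfrak p^s\to C$ has a section which is an algebra homomorphism. Its composition with $\phi$ is the desired lift.
\end{proof}

\section{Algebraic groups over noncommutative rings}\label{s:groups}

Let $G$ be an affine group scheme over $\kk$. Denote its Hopf algebra by $\OO$, the counit by $\varepsilon$, the antipode by $S$, and put $\mm=\ker\varepsilon$. The space $\Hom_\kk(\OO,\FF)$ is an algebra with unit $\varepsilon$ under the convolution $(\phi*\psi)(a)=\sum\phi(a_{(1)})\psi(a_{(2)})$.

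\begin{definition}
$G\langle\FF\rangle$ is the set of admissible maps $\OO\to\FF$ which are invertible under convolution. Its \emph{Lie algebra} $\gg\langle\FF\rangle$ consists of all $X:\OO\to\FF$ such that $\varepsilon+\eta X\in G\langle\FF[\eta]\rangle$, where $\eta$ is central and $\eta^2=0$.
\end{definition}

\begin{maintheorem}\label{th:group}
(a) $G\langle\FF\rangle$ is a group, functorial in $G$ and $\FF$. It contains all homomorphisms $\OO\to\FF$, and equals $G(\FF)$ if $\FF$ is commutative. A representation $G\to GL_n$ with matrix coefficients $t_{pq}$ induces a homomorphism $G\langle\FF\rangle\to GL_n(\FF)$, $\phi\mapsto(\phi(t_{pq}))$.

\noindent(b) $\gg\langle\FF\rangle=\{X: X(1)=0,\ X(\mm^{r+1})\subset I_r\text{ for all }r\}$.

\noindent(c) If $G$ is smooth, then for each $j\ge1$ there is an exact sequence
$$0\to\Hom_\kk(\mm/\mm^{j+2},\gr_j)\to G\langle\FF/I_{j+1}\rangle\to G\langle\FF/I_j\rangle\to1 .$$
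\end{maintheorem}

\begin{proof}
(a) The comultiplication is an algebra homomorphism, so by Lemma \ref{le:tensor} admissible maps are closed under convolution. We must show that the inverse of $\phi\in G\langle\FF\rangle$ is admissible. This can be checked modulo each $I_r$, so assume that $\FF$ is NC-nilpotent.

Since $\bar\phi$ is a homomorphism, the admissible map $\chi=\phi*(\phi\circ S)$ has the form $\varepsilon+X$ with $X(\OO)\subset I_1$. Hence $X$ is nilpotent and $\chi^t=\sum_i\binom ti X^i$ for all $t\in\ZZ$. Any fixed cumulant of $\chi^t$, as a function of $t\in\ZZ$, is therefore killed by a power of the difference operator. Modulo the relevant ideal $I_r$ it vanishes for $t\ge0$, hence for all $t$. So $\chi^{-1}$ is admissible, and so is $\phi^{-1}=(\phi\circ S)*\chi^{-1}$.

The same nilpotence, applied also to $(\phi\circ S)*\phi$, shows that over an NC-nilpotent algebra \emph{every} admissible map is invertible. A homomorphism $\OO\to\FF$ has commutative image, so it is invertible too. The other assertions follow from the definitions.

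(b), (c) Let $\phi=\varepsilon+X$, where $X(1)=0$ and $X$ takes values in an ideal of square zero. For $a_i,b\in\mm$ we have $\phi_u(b)=X(ub)$, so
\begin{equation}\label{eq:linear}
\kappa(a_1,\ldots,a_r;b)=X(a_1\cdots a_rb).
\end{equation}
Together with Lemma \ref{le:generators} for $Z=\mm$, this gives (b) and identifies the kernel in (c). Surjectivity in (c) follows from Proposition \ref{pr:smooth}.
\end{proof}

From now on $\kk$ is a field of characteristic zero. Let $G$ be of finite type, with Lie algebra $\gg$. Then $G$ is smooth, and the dual of $\mm/\mm^{j+1}$ is
$$U_j^+=\gg+\gg^2+\cdots+\gg^j\subset U(\gg).$$
In $\FF\otimes U(\gg)$, or in $\FF\otimes A$ for any algebra $A$, we have
\begin{equation}\label{eq:bracket}
[a\otimes x,b\otimes y]=ba\otimes[x,y]+[a,b]\otimes xy .
\end{equation}

\begin{corollary}\label{cor:kernel}
Let $\FF$ be NC-nilpotent. Then $\gg\langle\FF\rangle=\sum_{j\ge0}I_j\otimes U^+_{j+1}$. The map $G\langle\FF\rangle\to G(R)$ is surjective with kernel $\exp\KK$, where $\KK=\sum_{j\ge1}I_j\otimes U^+_{j+1}$.
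\end{corollary}

\begin{proof}
The formula for $\gg\langle\FF\rangle$ and the surjectivity restate Theorem \ref{th:group}(b),(c). Let $\phi$ be in the kernel. The cumulants of $\phi^t=\exp(t\log\phi)$ are polynomials in $t$, and their values at integers lie in the appropriate $I_r$. Hence so do their linear coefficients, and \eqref{eq:linear} gives $\log\phi\in\KK$. By \eqref{eq:filtration} and \eqref{eq:bracket}, $\KK$ is a nilpotent Lie algebra. So the kernel is a subgroup of the group $\exp\KK$. Both have successive quotients $\gr_j\otimes U^+_{j+1}$, hence they coincide.
\end{proof}

\begin{remark}
For a split torus, the kernel in Theorem \ref{th:group}(c) consists of the polynomial functions of degree at most $j+1$ on the character lattice, with values in $\gr_j$ and vanishing at $0$. This accounts for the finite differences in \cite[Theorem 5.12]{BR}. Note that $GL_n\langle\FF\rangle$ is in general larger than $GL_n(\FF)$, because it acts in all tensor powers at once. Note also that, as in \cite{BR}, the congruences are vacuous when $I_1=\FF$.
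\end{remark}

\section{$\NN$-current groups}\label{s:current}

Let $\gg\ne0$ be semisimple, $V$ a faithful absolutely simple $\gg$-module of dimension $n$, and $A=\End(V)$. Let $A_j$ be the span of the products of at most $j$ elements of $\gg$, with $A_0=\kk$ and $A_j=0$ for $j<0$. Let $A_j^\circ$ be its traceless part. By Burnside's theorem we may fix $m\ge1$ with $A_m=A$. The $\gg$-invariants of $A$ are the scalars, so $A_j^\circ=[\gg,A_j]$.

We use the following result \cite[Theorem 4.3]{BR}, valid for semisimple $\gg$ in any associative algebra:
\begin{equation}\label{eq:BR}
\LL=\FF\otimes\gg+\sum_{j\ge1}\Bigl(I_j\otimes[\gg,\gg^{j+1}]+[\FF,I_{j-1}]\otimes\gg^{j+1}\Bigr).
\end{equation}
In our case $\gg^2$ contains $\gg=[\gg,\gg]$ and the Casimir element, which is a nonzero scalar. So $\gg^j=A_j$ for $j\ge2$. For $s\in\ZZ$ put
$$\cA_s=\sum_{j\ge0}I_j\otimes A_{j+s}.$$
Then \eqref{eq:BR} becomes
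\begin{equation}\label{eq:L}
\LL=[\FF,\FF]\otimes1+\sum_{j\ge0}I_j\otimes A^\circ_{j+1}=\{X\in\cA_1:\tr X\in[\FF,\FF]\}.
\end{equation}
By \eqref{eq:filtration}, \eqref{eq:bracket} and $[A_i,A_j]\subset A_{i+j-1}$, we have
\begin{equation}\label{eq:order}
\cA_s\cA_t\subset\cA_{s+t},\qquad[\cA_s,\cA_t]\subset\cA_{s+t-1}.
\end{equation}
The image of $\cA_1\cap(I_j\otimes A)$ in $\gr_j\otimes A$ is $\gr_j\otimes A_{j+1}$, and $I_m\otimes A\subset\cA_1$.

Let $G_V(\FF)=\{g\in GL_n(\FF):g\LL g^{-1}=\LL\}$. Let $N\subset GL(V)$ be the normalizer of $\gg$, an algebraic group with Lie algebra $A_1$. Thus $G_V(R)=N(R)$.

\begin{maintheorem}\label{th:current}
For any algebra $\FF$ and $g\in GL_n(\FF)$ the following are equivalent:

\noindent(a) $g\in G_V(\FF)$;

\noindent(b) $g\,\gg\,g^{-1}\subset\LL$;

\noindent(c) modulo $I_m$, the matrix $g$ lies in the image of $N\langle\FF/I_m\rangle$.

\noindent If $\FF$ is NC-nilpotent, then $G_V(\FF)$ is the image of $N\langle\FF\rangle$.
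\end{maintheorem}

\begin{proof}
Conjugation preserves the trace modulo $[\FF,\FF]$. By \eqref{eq:L}, condition (b) is therefore equivalent to $g\gg g^{-1}\subset\cA_1$, and $g\cA_1g^{-1}=\cA_1$ implies (a). As (a) implies (b), we begin by deducing $g\cA_1g^{-1}=\cA_1$ from (b).

The projection $X\mapsto\frac1n\tr X$ of $A$ onto its invariants is a polynomial in the Casimir operator of the adjoint action of $\gg$. Hence the operator
$$\pi(X)=g\cdot\tfrac1n\tr(g^{-1}Xg)\cdot g^{-1}$$
on $\FF\otimes A$ is a noncommutative polynomial in the operators $\ad(gxg^{-1})$, $x\in\gg$. By \eqref{eq:order} it preserves each $\cA_s$. For $f\in\FF$ put $\tau(f)=\frac1n\tr(g^{-1}fg)$. Since $I_j\subset\cA_{-j}$, we get
$$g\,\tau(I_j)\,g^{-1}=\pi(I_j)\subset\cA_{-j}.$$
For $f\in I_j$ we have $\tau(f)\equiv f$ modulo $I_{j+1}$, because $g^{-1}fg=f+g^{-1}[f,g]$. Iterating, $I_j=\tau(I_j)+I_{j+m}$. Since $I_{j+m}\otimes A\subset\cA_{-j}$, we conclude that $gI_jg^{-1}\subset\cA_{-j}$. Therefore
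$$g(I_j\otimes A_{j+1})g^{-1}\subset\cA_{-j}\cA_{j+1}\subset\cA_1,$$
that is, $g\cA_1g^{-1}\subset\cA_1$.

Conjugation by $\bar g$ maps $R\otimes A_1$ into itself, and hence each $R\otimes A_{j+1}$ into itself. It is bijective there, because an invertible block triangular matrix over a commutative ring has invertible diagonal blocks. So conjugation by $g$ is bijective on each quotient $\gr_j\otimes A_{j+1}$ of $\cA_1$. It is also bijective on $I_m\otimes A$, and so it is bijective on $\cA_1$. Thus (a) and (b) are equivalent.

In particular, $G_V$ is a functor, and $G_V(\FF)$ is the preimage of $G_V(\FF/I_m)$. It remains to prove the last assertion, so let $\FF$ be NC-nilpotent. The group $N\langle\FF\rangle$ acts on its Lie algebra by conjugation. By Corollary \ref{cor:kernel} this Lie algebra contains $\gg$ and maps into $\cA_1$. Hence the image of $N\langle\FF\rangle$ satisfies (b).

For the converse we note that, over any algebra and for $j\ge1$,
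\begin{equation}\label{eq:layer}
g\in G_V(\FF),\ \ g\equiv1+Y\ (\mathrm{mod}\ I_{j+1}),\ \ Y\in\gr_j\otimes A
\ \Longrightarrow\ Y\in\gr_j\otimes A_{j+1}.
\end{equation}
Indeed, $gxg^{-1}-x\in\cA_1$ gives $[Y,x]\in\gr_j\otimes A_{j+1}$ for all $x\in\gg$, and $A/A_{j+1}$ has no nonzero invariants. By Corollary \ref{cor:kernel}, the image of $N\langle\FF\rangle$ maps onto $N(R)$ and realizes every $Y\in\gr_j\otimes A_{j+1}$. By induction on $j$ it is all of $G_V(\FF)$.
\end{proof}

\begin{remark}
The last remark of \cite{BR} suggests that (a) and (b) are equivalent for all perfect pairs. This is false without an irreducibility assumption. Take $A=M_2(\kk)\otimes M_2(\kk)$ and $\gg=sl_2\otimes1$. Let $g=1\otimes\mathrm{diag}(1,f)$, where $f\in\FF$ is a noncentral unit. Then $g$ commutes with $\gg$. But if $af\ne fa$ and $0\ne x\in\gg$, then $g(a\otimes x)g^{-1}$ is not in $\FF\otimes M_2(\kk)\otimes1\supset\LL$.
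\end{remark}

Let $e_{pq}(a)=1+aE_{pq}$. For an ideal $J$, let $E_n(J)$ be the group generated by all $e_{pq}(a)$, $a\in J$, and let $E_n(\FF,J)$ be its normal closure in $E_n(\FF)$.

\begin{corollary}\label{cor:lifting}
If $h\in GL_n(\FF)$ and $\bar h\in N(R)$, then $h\in G_V(\FF)\,E_n(\FF,I_1)$.
\end{corollary}

\begin{proof}
Suppose that $h$ reduces to an element of $G_V(\FF/I_j)$, $j\ge1$. By Theorems \ref{th:group}(c) and \ref{th:current}, this element lifts to some $g\in G_V(\FF/I_{j+1})$. So $h\equiv g(1+Y)$ with $Y\in\gr_j\otimes A$. The scalars in $1+\gr_j$ are central and belong to $G_V(\FF/I_{j+1})$, so we may assume $\tr Y=0$.

Then $Y$ is a sum of matrices $aE_{pq}$, $p\ne q$, and of their conjugates by $e_{qp}(1)$. Hence some $e\in E_n(\FF,I_j)$ is congruent to $1-Y$, and $he$ reduces to an element of $G_V(\FF/I_{j+1})$. Repeat this until $j=m$.
\end{proof}

\section{Elementary subgroups}\label{s:elementary}

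For the rest of the paper $\gg$ is split and has no factor $sl_2$. In particular, $n\ge3$. Let $\Phi$ be the root system and $e_\alpha,h_\alpha$ a Chevalley basis. Fix a basis of weight vectors of $V$ in which all $e_\alpha$ have integer entries. Let $E_V(\FF)\subset G_V(\FF)\cap E_n(\FF)$ be the group generated by the elements
$$x_\alpha(t)=\exp(t\otimes e_\alpha),\qquad t\in\FF,\ \alpha\in\Phi .$$
(In \cite{BR} the generators are written as $1+t\otimes s$ with $s\in\gg$ nilpotent. They have to be read as exponentials, since otherwise they need not normalize $\LL$.)

We shall use the Malcev correspondence between nilpotent Lie $\QQ$-algebras and uniquely divisible nilpotent groups. It implies that a family of subgroups $\exp(\QQ X_i)$ generates the exponential of the Lie algebra generated by the $X_i$.

\begin{lemma}\label{le:weights}
If $X\in\LL$ is a weight vector of nonzero weight, then $\exp X\in E_V(\FF)$. This holds for any faithful finite-dimensional module $V$, simple or not.
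\end{lemma}

\begin{proof}
For $\mu\ne0$ let $P_\mu$ be the set of $X\in\FF\otimes A$ of weight $\mu$ with $\exp(\QQ X)\subset E_V(\FF)$. The weight spaces lying in an open half-space span a nilpotent algebra. So by the Malcev correspondence $P_\mu$ is a $\QQ$-subspace, and
\begin{equation}\label{eq:nonprop}
[P_\mu,P_\nu]\subset P_{\mu+\nu}\quad\text{if $\mu$ and $\nu$ are linearly independent.}
\end{equation}
Put $P_0=\sum_\beta[\FF e_\beta,P_{-\beta}]$. Since $\LL$ is generated by the spaces $\FF e_\alpha\subset P_\alpha$, it suffices to show that $[ae_\alpha,X]\in P_{\mu+\alpha}$ for all $a\in\FF$, $X\in P_\mu$.

This holds if $\mu\notin\QQ\alpha$ or $\mu=-\alpha$. As there is no factor of rank one, we can write $\alpha=\gamma+\delta$ with roots $\gamma,\delta\ne\pm\alpha$. Then $ae_\alpha=[a'e_\gamma,e_\delta]$, and
\begin{equation}\label{eq:jacobi}
[ae_\alpha,X]=[a'e_\gamma,[e_\delta,X]]-[e_\delta,[a'e_\gamma,X]].
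\end{equation}
If $\mu\in\QQ\alpha\setminus\{0,-\alpha\}$, then \eqref{eq:nonprop} applies to all four brackets on the right.

Finally, let $X=[be_\beta,Y]$ with $Y\in P_{-\beta}$. If $\alpha\ne\pm\beta$, then \eqref{eq:nonprop} applies to all brackets on the right of
$$[ae_\alpha,X]=[[ae_\alpha,be_\beta],Y]+[be_\beta,[ae_\alpha,Y]].$$
If $\alpha=\pm\beta$, use \eqref{eq:jacobi}. The inner brackets lie in $P_\delta$ and $P_\gamma$ by the case just treated, and \eqref{eq:nonprop} applies to the outer ones.
\end{proof}

Let $St_n(\Lambda)$ be the Steinberg group of an algebra $\Lambda$, with generators $x_{pq}(r)$. We recall three standard facts (cf.\ \cite[\S\S5,6,9]{Mi}).

\begin{enumerate}
\item[(S1)] For any ordering of the indices, the subgroup generated by the $x_{pq}(r)$, $p<q$, maps isomorphically onto the unitriangular group.
\item[(S2)] If a word in $x_{pq}(\Lambda)$ and $x_{qp}(\Lambda)$ has a monomial image in $GL_n(\Lambda)$, then it conjugates the generators in the same way as its image conjugates elementary matrices.
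\item[(S3)] The kernel of $St_n(\Lambda)\to St_n(\Lambda/M)$ is the normal closure of the $x_{pq}(M)$.
\end{enumerate}
For (S2), note that for a third index $l$ the groups generated by $x_{pl},x_{ql}$ and by $x_{lp},x_{lq}$ are normalized by the word and embed in $GL_n(\Lambda)$, and that $x_{pq}(r)=[x_{pl}(r),x_{lq}(1)]$.

Order the basis of $V$ by a generic linear form on the weights which is positive on $\alpha$. By (S1), $x_\alpha(t)$ then has a lift $\tilde x_\alpha(t)\in St_n(\Lambda)$, which does not depend on the form. Let $\tilde E(\Lambda)$ be the group generated by these lifts.

\begin{proposition}\label{pr:steinberg}
Let $M$ be an ideal of $\Lambda$ with $M^2=0$, and let $\Sigma$ be the kernel of $St_n(\Lambda)\to St_n(\Lambda/M)$. Then every element of $\Sigma$ whose image in $GL_n(\Lambda)$ is a scalar matrix belongs to $\tilde E(\Lambda)$.
\end{proposition}

\begin{proof}
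Write the image of $s\in\Sigma$ as $1+\sigma(s)$, so that $\sigma:\Sigma\to M\otimes A$ is a homomorphism. The map $\Lambda\ltimes M\to\Lambda$, $(r,a)\mapsto r+a$, induces a surjection of the groups $\Sigma$ which preserves $\sigma$. So we may assume that $\Lambda=\Lambda_0\ltimes M$ is a split extension. Put $d=\tr(e_\alpha e_{-\alpha})\ne0$ for a fixed root $\alpha$.

\emph{Step 1: $\ker\sigma$ is central in $St_n(\Lambda)$.} For $a\in M$, $r\in\Lambda$ the element
$$h_{pq}(a,r)=x_{qp}(r)x_{pq}(a)x_{qp}(-r)\cdot x_{pq}(-a)x_{qp}(rar)$$
has the diagonal image $1+raE_{qq}-arE_{pp}$. Let $D$ be the group generated by these elements. By (S2), $D$ commutes with all $x_{pq}(M)$, and $D\cap\ker\sigma$ is central. The commutators of the subgroups $x_{pq}(M)$ are trivial, except for $[x_{qp}(b),x_{pq}(a)]=h_{pq}(a,b)\in D\cap\ker\sigma$. So $D\prod_{p\ne q}x_{pq}(M)$ is a group.

This group is normal. Indeed, $x_{qp}(r)$ conjugates each $x_{st}(a)$, $a\in M$, into it, by the Steinberg relations and the definition of $h_{pq}$. By (S2) it conjugates $h\in D$ into $x_{qp}(M)h$. By (S3) this group equals $\Sigma$. Hence $\ker\sigma\subset D$, and the claim follows.

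\emph{Step 2: $[\Sigma,\Sigma]\subset\tilde E(\Lambda)$.} By Step 1, commutators in $\Sigma$ are central and bimultiplicative. For $a,b\in M$ the element $y(a,b)=[x_{pq}(a),x_{qp}(b)]$ does not depend on $(p,q)$, as one sees by conjugating with $w_{st}=x_{st}(1)x_{ts}(-1)x_{st}(1)$. Moreover $[x_{pq}(a),s]=y(a,\sigma(s)_{qp})$ for $s\in\Sigma$. By (S3) the $y(a,b)$ therefore generate $[\Sigma,\Sigma]$. Since $\tilde x_{\pm\alpha}(a)=\prod x_{pq}((e_{\pm\alpha})_{pq}a)$, we get
$$y(a,b)=[\tilde x_\alpha(a/d),\tilde x_{-\alpha}(b)]\in\tilde E(\Lambda).$$

\emph{Step 3: linearization.} Write $W=\Sigma/[\Sigma,\Sigma]$ additively, and let $X_{pq}(a)\in W$ be the class of $x_{pq}(a)$. The group $St_n(\Lambda_0)$ acts on $W$. By Step 1, $W$ is generated by the elements $x_{pq}(r)\cdot X_{qp}(a)$ with $r\in\Lambda_0$, $a\in M$. For $t\in\QQ$, scaling $M$ by $t$ is an endomorphism of $\Lambda$. The induced endomorphism of $W$ is additive in $t$ on these generators. Thus $W$ is a $\QQ$-vector space.

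Each unitriangular subgroup of $St_n(\Lambda_0)$ acts unipotently on $M\otimes A$ and trivially on $\ker\sigma$, so it acts unipotently on $W$. By (S1) and the Malcev correspondence, taking logarithms gives a representation of its Lie algebra. Let $\delta_{pq}(r)\in\End_\QQ W$ be the logarithm of $x_{pq}(r)$. The operators $\delta_{pq}=\delta_{pq}(1)$ satisfy $[\delta_{pq},\delta_{qt}]=\delta_{pt}$ for distinct $p,q,t$, and $[\delta_{pq},\delta_{st}]=0$ for $q\ne s$, $p\ne t$. For $n\ge3$ these relations imply Serre's relations, so they make $W$ an $sl_n(\QQ)$-module.

The map $\sigma:W\to M\otimes A$ is equivariant and its kernel is a trivial module. So $W$ is locally finite, hence semisimple. Write $W=W_0\oplus W_1$, where $W_0$ is the space of invariants and $W_1=sl_n(\QQ)W$. Then $W_0=\sigma^{-1}(M\otimes1)$, and $\sigma$ embeds $W_1$ in $M\otimes_\QQ sl_n(\QQ)$. Let $\pi_0$ be the projection onto $W_0$. Since $X_{pq}(a)=\delta_{pl}X_{lq}(a)$ for a third index $l$, all $X_{pq}(a)$ lie in $W_1$.

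\emph{Step 4: the invariants.} The group $St_n(\QQ)$ preserves $W_1$ and acts trivially on $W_0$. Conjugation by the $w_{st}$ shows that
$$c(r,a)=\pi_0\bigl(\delta_{pq}(r)X_{qp}(a)\bigr)$$
does not depend on $(p,q)$. For $(s,t)\ne(q,p)$, the Steinberg relations show that $\delta_{pq}(r)X_{st}(a)$ is $X_{pt}(ra)$, $-X_{sq}(ar)$ or $0$. So it is killed by $\pi_0$.

Consider the standard lift to $St_n(\QQ)$ of the diagonal matrix with $2$ in place $p$, $\frac12$ in a third place $l$, and $1$ elsewhere. By (S2) it multiplies $\delta_{pq}(r)^iX_{qp}(a)$ by $2^{i-1}$. So this vector is killed by $\pi_0$ for $i\ne1$, and $\pi_0(x_{pq}(r)\cdot X_{qp}(a))=c(r,a)$. Hence the $c(r,a)$ generate $W_0$.

\emph{Step 5.} Let $W_E\subset W$ be generated by the $\tilde E(\Lambda_0)$-translates of the classes of all $\tilde x_\beta(a)$, $a\in M$. It is a $\QQ$-subspace, and by Step 2 its preimage in $\Sigma$ lies in $\tilde E(\Lambda)$. It is stable under the logarithms $\sum(e_\beta)_{pq}\delta_{pq}(r)$ of the $\tilde x_\beta(r)$. In particular it is a module over the rational form $\gg_\QQ\subset sl_n(\QQ)$ of $\gg$.

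By Schur's lemma $W_1$ has no nonzero $\gg_\QQ$-invariants. Thus $\pi_0$ is also the projection onto the $\gg_\QQ$-invariants, and so it preserves $W_E$. By Step 4, $W_E$ contains
$$\pi_0\Bigl(\sum_{p,q}(e_\alpha)_{pq}\delta_{pq}(r)\sum_{s,t}(e_{-\alpha})_{st}X_{st}(a)\Bigr)=d\cdot c(r,a).$$
Therefore $W_0\subset W_E$, as required.
\end{proof}

\begin{theorem}\label{th:intersection}
For every algebra $\FF$ one has $G_V(\FF)\cap E_n(\FF,I_1)\subset E_V(\FF)$.
\end{theorem}

\begin{proof}
Put $J_j=I_j$ for $1\le j\le m$, $J_{m+1}=I_m^2$ and $J_{m+2}=I_m^4$, so that $J_j^2\subset J_{j+1}$.

By \eqref{eq:L} and Lemma \ref{le:weights}, $E_V(\FF)$ contains $e_{pq}(I_m)$ whenever the basis vectors $p,q$ have different weights. If they have the same weight, choose $l$ of another weight and use $e_{pq}(ab)=[e_{pl}(a),e_{lq}(b)]$. So $E_n(I_m^2)\subset E_V(\FF)$. For any ideal $J$ of any ring and $n\ge3$ one has $E_n(\FF,J^2)\subset E_n(J)$ (see \cite{V}). Hence $E_n(\FF,J_{m+2})\subset E_V(\FF)$.

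Since $E_V(\FF)\subset G_V(\FF)$, it now suffices to prove that
$$G_V(\FF)\cap E_n(\FF,J_j)\subset E_V(\FF)\,E_n(\FF,J_{j+1})\qquad(1\le j\le m+1).$$
Let $g$ be in the left side. Put $\Lambda=\FF/J_{j+1}$ and $M=J_j/J_{j+1}$, and write the image of $g$ in $GL_n(\Lambda)$ as $1+Y$. Then $Y\in M\otimes A_{j+1}$. This is \eqref{eq:layer} for $j<m$, and is no restriction for $j\ge m$.

The module $A^\circ_{j+1}$ has no nonzero invariants, so it is spanned by the $E_V(\kk)$-conjugates of its vectors $x$ of nonzero weight. For such $x$ and $b\in J_j$, we have $b\otimes x\in\LL$ by \eqref{eq:L}. By Lemma \ref{le:weights}, $\exp(b\otimes x)$ and its $E_V(\kk)$-conjugates lie in $E_V(\FF)\cap E_n(\FF,J_j)$. After multiplying $g$ on the left by such elements, we may assume that $Y$ is scalar.

The group $E_n(\FF)/E_n(\FF,J_{j+1})$ is a quotient of $St_n(\Lambda)$, and the class of $g$ is the image of an element of $\Sigma$ with matrix $1+Y$. By Proposition \ref{pr:steinberg} this element lies in $\tilde E(\Lambda)$. Thus $g\in E_V(\FF)E_n(\FF,J_{j+1})$.
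\end{proof}

\section{Generalized $K_1$-functors}\label{s:K1}

\subsection{The functor $K_1^V$}
Assume that $n\ge4$. This excludes only $\gg=sl(V)=sl_3$, where $G_V=GL_3$ and $E_V=E_3$. Consider the sets of cosets
$$K_1^V(\FF)=G_V(\FF)/E_V(\FF),\qquad K_1(n,\FF)=GL_n(\FF)/E_n(\FF),$$
and the groups
$$K_2(n,\FF)=\ker\bigl(St_n(\FF)\to GL_n(\FF)\bigr),\qquad K_2^V(R)=\tilde E(R)\cap K_2(n,R).$$
Since $R$ is commutative and $n\ge4$, the group $K_2(n,R)$ is central in $St_n(R)$ \cite{vdK2}. Put
$$G^0(\FF)=\{g\in G_V(\FF)\cap E_n(\FF):\ \bar g\in E_V(R)\}.$$

\begin{maintheorem}\label{th:K1}
Let $\FF$ be any algebra.

\noindent(a) The group $E_V(\FF)$ is normal in $G^0(\FF)$, and
$$G^0(\FF)/E_V(\FF)\cong K_2(n,R)\big/\bigl(\im K_2(n,\FF)\cdot K_2^V(R)\bigr).$$
(b) The natural map $G_V(\FF)/G^0(\FF)\to K_1(n,\FF)\times_{K_1(n,R)}K_1^V(R)$ is bijective.

\noindent(c) If $E_n(\FF)$ is normal in $GL_n(\FF)$, then $E_V(\FF)$ is normal in $G_V(\FF)$, and \eqref{eq:intro3} is an exact sequence of groups.
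\end{maintheorem}

\begin{proof}
(a) Given $g\in G^0(\FF)$, choose lifts $s\in St_n(\FF)$ of $g$ and $t\in\tilde E(R)$ of $\bar g$. Then $\bar st^{-1}\in K_2(n,R)$. Its class $\theta(g)$ in the stated quotient does not depend on the choices. By centrality, $\theta$ is a homomorphism. It is trivial on $E_V(\FF)$.

If $\theta(g)=1$, we can choose the lifts so that $\bar s=t$. Lift $t$ to $\tilde e\in\tilde E(\FF)$, with image $e\in E_V(\FF)$. By (S3), $e^{-1}g\in E_n(\FF,I_1)$. Theorem \ref{th:intersection} gives $e^{-1}g\in E_V(\FF)$. So $\ker\theta=E_V(\FF)$.

Given $\xi\in K_2(n,R)$, lift it to $St_n(\FF)$ and let $h\in E_n(\FF)$ be the image of the lift. Then $\bar h=1$. By Corollary \ref{cor:lifting}, $he\in G_V(\FF)$ for some $e\in E_n(\FF,I_1)$. Now $he\in G^0(\FF)$, and $\theta(he)$ is the class of $\xi$.

(b) Injectivity is the definition of $G^0(\FF)$. Let $h\in GL_n(\FF)$ and $b\in N(R)$ have the same class in $K_1(n,R)$. Changing $h$ within its coset, we may assume $\bar h=b$. By Corollary \ref{cor:lifting}, a further change by an element of $E_n(\FF,I_1)$ puts $h$ in $G_V(\FF)$.

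(c) The identity component $N^\circ$ is reductive with root system $\Phi$, and $E_V(R)$ is its elementary subgroup. By \cite[Theorem 1]{PS}, this subgroup does not depend on the choice of a Borel subgroup over $R$. So it is normal in $N(R)$, and hence $G^0(\FF)$ is normal in $G_V(\FF)$.

The group $E_V(\FF)$ is perfect, since an element of $E_V(\kk)$ conjugates $x_\alpha(t)$ to $x_\alpha(4t)$. By (a) it is the commutator subgroup of $G^0(\FF)$, and is therefore normal in $G_V(\FF)$.
\end{proof}

For simple $\gg$ the \emph{Dynkin index} is $d_V=\frac12\tr_V(h_\alpha^2)$, where $\alpha$ is a long root. For a short root the same expression is $2d_V$ or $3d_V$. The adjoint module of $E_8$ has $d_V=60$.

\begin{corollary}\label{cor:examples}
Let $\gg$ be simple.

\noindent(a) If $\FF=\kk\langle z_1,\ldots,z_r\rangle$ is free and $n\ge5$, then $G_V(\FF)=G_V(\kk)E_V(\FF)$.

\noindent(b) If $\FF$ is the group algebra of the free group on $z_1,\ldots,z_r$ and $n\ge r+3$, then
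$$G^0(\FF)/E_V(\FF)\cong(\ZZ/d_V)^{\binom r2}.$$
\end{corollary}

\begin{proof}
(a) Here $R$ is a polynomial ring. We use three known results: $GL_n(\FF)=GL_n(\kk)E_n(\FF)$ \cite{C}; $N^\circ(R)=N^\circ(\kk)E_V(R)$ \cite[Theorem 1.2]{St}; and $K_2(n,R)=K_2(n,\kk)$ for $n\ge5$ \cite{T}. Let $g\in G_V(\FF)$ have constant term $1$. Then $\bar g\in N^\circ(R)$, and the first two results give $g\in G^0(\FF)$. The third, with Theorem \ref{th:K1}(a), gives $G^0(\FF)=E_V(\FF)$.

(b) Here $R=\kk[z_1^{\pm1},\ldots,z_r^{\pm1}]$. Since $n\ge\dim R+3$, we have $K_2(n,R)=K_2(R)$ \cite{vdK1}. By the fundamental theorem of $K$-theory, $K_2(R)=Q\oplus\bigoplus_{i<j}\ZZ\{z_i,z_j\}$, where $Q$ is generated by $K_2(\kk)$ and the symbols $\{c,z_i\}$, $c\in\kk^\times$. These generators of $Q$ lift to $K_2(n,\FF)$, and by \cite{W} their lifts generate the stable group $K_2(\FF)$. So $\im K_2(n,\FF)=Q$.

Let $\nu:K_2(R)\to\ZZ^{\binom r2}$ be the projection with kernel $Q$. Iterated tame symbols extend it to $K_2(L)$, where $L$ is the fraction field of $R$. It remains to show that $\nu(K_2^V(R))=d_V\ZZ^{\binom r2}$.

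Over a commutative algebra, the $\tilde x_\alpha(t)$ satisfy the Steinberg relations of type $\Phi$, by (S1). So $\tilde E$ is the image of the Steinberg group $St(\Phi,-)$. We recall the classical formula for the image of the symbol $c_\alpha(u,v)=h_\alpha(u)h_\alpha(v)h_\alpha(uv)^{-1}$ in the stable $K_2$:
\begin{equation}\label{eq:dynkin}
c_\alpha(u,v)\mapsto\{u,v\}^{\frac12\tr(h_\alpha^2)}.
\end{equation}
To check it, work over $\QQ[u^{\pm1},v^{\pm1}]$. The image is trivial at $u=1$ and at $v=1$, so it equals $\{u,v\}^e$ for some $e$. Next, $c_\alpha(u,v^2)=[h_\alpha(u),h_\alpha(v)]$ maps to the commutator of lifts of two diagonal matrices, which is $\{u,v\}^{\tr(h_\alpha^2)}$ \cite[\S8]{Mi}. So $2e=\tr(h_\alpha^2)$.

The symbols $c_\alpha(z_i,z_j)$ with $\alpha$ long now show that $\nu(K_2^V(R))\supset d_V\ZZ^{\binom r2}$. For the converse, note that $K_2(\Phi,L)$ is generated by the symbols $c_\alpha$ \cite{Ma}. The kernel of $St(\Phi,L)\to GL_n(L)$ is generated by $K_2(\Phi,L)$ and lifts of central elements of the simply connected group. These lifts can be taken in $St(\Phi,\kk)$, because $\kk$ is algebraically closed in $L$, and then $\nu$ kills their images. So \eqref{eq:dynkin} gives the opposite inclusion.
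\end{proof}

\subsection{The functor $K_1$ of $G\langle\FF\rangle$}
Let $G$ be the simply connected split group with Lie algebra $\gg$. For $t\in\FF$ the root homomorphism $\OO\to\kk[t]\subset\FF$ is an element $x_\alpha(t)$ of $G\langle\FF\rangle$. Let $E\langle\FF\rangle$ be the group which these elements generate. Denote by $K_2(\Phi,R)$ and $K_1(\Phi,R)$ the kernel and cokernel of $St(\Phi,R)\to G(R)$. Let $Z^d=S^d(\gg)^\gg$, and put
$$H(\FF)=\Bigl(\frac{I_1}{[\FF,I_1]}\otimes Z^2\Bigr)\oplus\bigoplus_{d\ge3}\Bigl(\frac{I_{d-1}}{[\FF,I_{d-2}]}\otimes Z^d\Bigr).$$

\begin{theorem}\label{th:universal}
If $\FF$ is NC-nilpotent, then $E\langle\FF\rangle$ is normal in $G\langle\FF\rangle$, and there is an exact sequence of groups
$$K_2(\Phi,R)\to H(\FF)\to G\langle\FF\rangle/E\langle\FF\rangle\to K_1(\Phi,R)\to1 .$$
\end{theorem}

\begin{proof}
Write $E=E\langle\FF\rangle$. Let $\KK$ be as in Corollary \ref{cor:kernel}, and let $\KK'=[\FF\otimes\gg,\KK]$. Let $\natural$ be the $\gg$-equivariant projection of $U(\gg)$ onto its center, which we identify with $\bigoplus Z^d$ by symmetrization. It kills all commutators, so by \eqref{eq:bracket}
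$$\natural[a\otimes x,b\otimes y]=[a,b]\otimes\natural(xy).$$
The space $\KK'$ contains $[\gg,\KK]$, which is the kernel of $\natural$ on $\KK$. Since $\gg U^+_{j+1}=U^+_{j+2}$ for $j\ge1$, we have
$$\natural\KK=\sum_{j\ge1}I_j\otimes\natural U^+_{j+1},\qquad \natural\KK'=\sum_{j\ge1}[\FF,I_j]\otimes\natural U^+_{j+2}.$$
Hence $\KK/\KK'\cong H(\FF)$. The inclusion $[I_i,I_j]\subset[\FF,I_{i+j}]$ of \cite[Lemma 1.3(b)]{BR} shows that $\KK'=[\gg\langle\FF\rangle,\KK]$. So $K'=\exp\KK'$ is normal in $G\langle\FF\rangle$. With $K=\exp\KK$, the group $K/K'\cong H(\FF)$ is abelian and is centralized by $E$.

We claim that $K'\subset E$. The set $\mathfrak e$ of all $X\in\KK$ with $\exp(\QQ X)\subset E$ is a Lie $\QQ$-subalgebra. It is stable under $E$, and therefore under $\ad(\FF\otimes\gg)$. Suppose $I_l=0$, and choose a faithful representation of $G$ on which $U_l^+$ acts faithfully. By Corollary \ref{cor:kernel}, $G\langle\FF\rangle$ acts faithfully in it. Applying \eqref{eq:BR} and Lemma \ref{le:weights} there, we see that $\mathfrak e$ contains all vectors of nonzero weight in $\KK$. Hence $\mathfrak e$ contains $[\gg,\KK]$ and $[\FF\otimes\gg,[\gg,\KK]]$. Finally, $\KK=[\gg,\KK]\oplus\KK^\gg$, and $[\FF\otimes\gg,\KK^\gg]$ is killed by $\natural$, so it lies in $[\gg,\KK]$. This proves the claim.

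Consider a word in the $x_\alpha(t)$ whose roots lie in an open half-space and which is trivial modulo $I_1$. It equals $\exp X$, where $X\in\KK$ involves only nonzero weights, so it lies in $K'$. Therefore $x_\alpha(\bar t)\mapsto x_\alpha(t)K'$ defines a surjection $St(\Phi,R)\to E/K'$. It maps $K_2(\Phi,R)$ onto $(E\cap K)/K'\subset H(\FF)$.

The group $EK$ is the preimage of the elementary subgroup of $G(R)$, so it is normal by \cite{PS}. Its commutator subgroup is $E$, because $E$ is perfect and $K/K'$ is central in $EK/K'$. Thus $E$ is normal. The exact sequence now follows from $EK/E\cong K/(E\cap K)$ and $G\langle\FF\rangle/EK\cong K_1(\Phi,R)$.
\end{proof}

\begin{remark}
Sections \ref{s:cumulants}--\ref{s:current} apply to $sl_2$, but we have not computed $K_1^V$ when $\gg$ has a factor of rank one. The proof of Lemma \ref{le:weights} does not cover this case, and for $SL_2$ the elementary subgroup need not be normal even over a commutative ring.
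\end{remark}

\end{document}
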